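\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\title[Propagation of chaos with vision constraints]{Collective behavior models with vision constraints: a short proof of propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathcal W_1}
\newcommand{\pp}{\mathcal P}
\newcommand{\I}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\mb}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi and Salem on propagation of chaos for Cucker--Smale particles with sharp vision regions and truncated noise. It rests on a deterministic inequality: for every configuration of particles, the average error between the particle forces and the mean field of a bounded density is controlled by the $1$-Wasserstein distance to that density. The proof needs no uniform law of large numbers, no regularized system and no maximum principle for the particles. The rate in the original statement is written with the dimension $d$ in place of the phase space dimension $2d$, and is false in general. We prove the corrected rate, which implies the original one for all dimensions and moments for which the latter is true.
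\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the mean-field limit of a noisy Cucker--Smale system \cite{CuS} in which an individual with velocity $v$ reacts only to those whose relative position lies in a vision set $K(v)\subset\R^d$. The states $Z^i_t=(X^i_t,V^i_t)\in\R^{2d}$, $i=1,\dots,N$, solve the stochastic integral inclusion system
\begin{equation}\label{particles}
\left\{
\begin{aligned}
X^i_t&=X^i_0+\int_0^tV^i_s\,ds,\qquad
V^i_t=V^i_0+\int_0^tb^i_s\,ds+\sqrt{2\sigma}\int_0^t\RR(V^i_s)\,dB^i_s,\\
b^i_s&=\frac1N\sum_{j=1}^N\alpha^{ij}_s(V^j_s-V^i_s),\qquad \alpha^{ij}_s\in\I(X^j_s-X^i_s,V^i_s).
\end{aligned}
\right.
\end{equation}
The $B^i$ are independent $d$-dimensional Brownian motions, $\sigma\ge0$, and the scalar function $\RR\in\mathcal C^2(\R^d)$ has compact support in $\B:=\{|v|<V_m\}$. The set of admissible weights is
\[
\I(x,v):=\begin{cases}\{\mb_{K(v)}(x)\}&\text{if $(y,w)\mapsto\mb_{K(w)}(y)$ is constant near $(x,v)$},\\ [0,1]&\text{otherwise.}\end{cases}
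\]
As $N\to\infty$, the empirical measure $\mu^N_t:=\frac1N\sum_i\delta_{Z^i_t}$ should approach a solution of
\begin{equation}\label{pde}
\pa_tf_t+v\cdot\nabla_xf_t+\nabla_v\cdot(F[f_t]f_t)=\sigma\Delta_v(\RR^2f_t),
\end{equation}
where, for $z=(x,v)$ and $z'=(x',v')$,
\[
F[g](z):=\int k(z,z')\,g(dz'),\qquad k(z,z'):=\mb_{K(v)}(x'-x)(v'-v).
\]
The process associated with \eqref{pde} is $\bar Z=(\bar X,\bar V)$, given by
\begin{equation}\label{nl}
d\bar X_t=\bar V_t\,dt,\qquad d\bar V_t=F[f_t](\bar Z_t)\,dt+\sqrt{2\sigma}\,\RR(\bar V_t)\,dB_t,\qquad \mathcal L(\bar Z_t)=f_t.
\end{equation}

For Lipschitz kernels such limits go back to McKean and Dobrushin; see \cite{Dob,Szn}. Hauray \cite{Hau} handled the jump of the one-dimensional Coulomb force by the \emph{rope argument}, which gives a stability estimate when only one of two solutions has a bounded density. Carrillo, Choi, Hauray and Salem \cite{CCHS} extended it to vision sets and treated \eqref{particles} without noise. Noise was added by Hauray and Salem \cite{HS} for the Coulomb force, and by Choi and Salem for a first order model \cite{CS1} and for \eqref{particles} itself \cite{CS}. Other approaches to rough kernels do not cover the present setting. The work \cite{Hol} concerns H\"older kernels, and the entropy estimates of \cite{JW,JM} require control of derivatives of the logarithm of the limit density.

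Our purpose is to simplify the proof of the main result of \cite{CS}, Theorem 2.3 there. That proof compares the particles with $N$ independent copies of \eqref{nl} and applies the rope argument to this pair of systems. The empirical measure of the copies has no density. One therefore needs laws of large numbers that are uniform over neighborhoods of the boundary of $K(v)$, and these are obtained, following \cite{HS}, from Poisson random measures and martingale inequalities.

We use the same copies, but apply the rope argument to a different coupling: an optimal transport plan between $\mu^N_t$ and $f_t$, chosen anew at each time. One marginal of this plan does have a bounded density, and we obtain the pathwise inequality
\begin{equation}\label{intro-key}
\frac1N\sum_{i=1}^N\big|b^i_t-F[f_t](Z^i_t)\big|\le C\,\W(\mu^N_t,f_t).
\end{equation}
It holds for every configuration and every admissible choice of weights. With \eqref{intro-key}, the classical argument for a drift that is Lipschitz in the measure (see \cite{Szn,CD}) goes through. Moreover, only the velocities of $f$ have to be bounded, and this follows from one convex test function.

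The rope argument, the Lipschitz bound on $F[f_t]$ and the weak-strong estimate are ideas of \cite{Hau,CCHS,CS}, and the smoothing of the norm in Lemma \ref{lem:ito} is taken from \cite{CS}. We prove all of them in the form we need. The closest precedent for \eqref{intro-key} is \cite{CCHS}, where a coupling of $\mu^N_0$ and $f_0$ is carried along the deterministic dynamics. Our contribution is to detach that estimate from the dynamics, so that the noise plays no role in it. Apart from standard stochastic calculus, the proof quotes only the Fournier--Guillin bound for independent samples and the superposition principle for linear Fokker--Planck equations.

One correction is necessary. The rate stated in \cite[Theorem 2.3]{CS} is the sampling rate in $\R^d$, whereas $\mu^N_t$ is a measure on $\R^{2d}$, and as stated it can fail already at $t=0$. We prove the theorem under the same hypotheses with the rate of $\R^{2d}$. Remark \ref{rmk:rate} determines when the original rate is valid, and shows that our theorem gives it in those cases.

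\medskip
{\bf Notations.-} We write $z=(x,v)$, $\bar z=(\bar x,\bar v)$, $Z=(X,V)$, and so on. The symbol $|\cdot|$ is the Euclidean norm or the Lebesgue measure, and $S:=\R^d\times\overline\B$. For a closed set $A$ we put $A^{r,+}:=\{\dist(\cdot,A)\le r\}$, with $\dist(\cdot,\emptyset)=\infty$. The space of probability measures with a finite first moment is $\pp_1$, and measures are identified with their densities. Constants $C$ never depend on $N$.

\medskip
{\bf Organization of the paper.-} Section \ref{sec:pre} contains the assumptions and the statements. We prove \eqref{intro-key} in Section \ref{sec:force}, construct the process \eqref{nl} in Section \ref{sec:nl}, and deduce the main theorem in Section \ref{sec:chaos}. Section \ref{sec:traj} is a complement, not used for the main theorem, which recovers the $N^{-1/2}$ coupling estimate found inside the proof in \cite{CS}. Appendix \ref{app} treats one borderline value of the moment exponent.

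\section{Preliminaries and main results}\label{sec:pre}

\subsection{Wasserstein distance}
For $\mu,\nu\in\pp_1(\R^n)$, the distance $\W(\mu,\nu)$ is the minimum of $\E|U-U'|$ over random variables $U\sim\mu$ and $U'\sim\nu$. The sampling error of $g\in\pp_1(\R^n)$ is
\[
\e_N(g):=\E\,\W\Big(\frac1N\sum_{i=1}^N\delta_{U_i},g\Big),\qquad U_1,\dots,U_N\text{ independent with law }g.
\]
For $q>1$ we set
\[
\tau_{n,q}(N):=N^{-(q-1)/q}+\begin{cases}N^{-1/2}&\text{if $n=1$ and $q\ne2$},\\ N^{-1/2}\log(1+N)&\text{if $n=2$ and $q\neq2$},\\ N^{-1/n}&\text{if $n\ge3$ and $q\ne n/(n-1)$.}\end{cases}
\]

\begin{proposition}[{\cite[Theorem 1]{FG}}]\label{prop:FG}
For $n$ and $q$ as above and $g\in\pp_1(\R^n)$,
\[
\e_N(g)\le C_{n,q}\Big(\int|u|^q\,g(du)\Big)^{1/q}\tau_{n,q}(N)\qquad\text{for all }N\ge1.
\]
\end{proposition}

\subsection{Sharp sensitivity regions}
The assumptions on $K$ are those of \cite{CCHS,CS}.
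\begin{itemize}
\item[{\bf (H1)}] The sets $K(v)$ are compact and lie in a common compact set.
\item[{\bf (H2)}] There are closed sets $\Theta(v)$ and $C_0>0$ such that, for $v,w\in\R^d$ and $0<r<1$,
\begin{itemize}
\item[(i)] $\pa K(v)\subset\Theta(v)$;
\item[(ii)] $|\Theta(v)^{r,+}|\le C_0r$;
\item[(iii)] $K(v)\,\Delta\,K(w)\subset\Theta(v)^{C_0|v-w|,+}$;
\item[(iv)] $\Theta(w)\subset\Theta(v)^{C_0|v-w|,+}$.
\end{itemize}
\end{itemize}
Balls and suitable vision cones satisfy them \cite[Section 5]{CCHS}. The generalized boundary $\widetilde\pa K(v)$ of \cite{CCHS,CS} consists of the points $x$ such that $(y,w)\mapsto\mb_{K(w)}(y)$ is not constant near $(x,v)$. Hence our $\I$ is the set-valued function used in \cite{CS}.

\subsection{Main results}
A solution of \eqref{particles} consists of a filtered probability space, a Brownian motion $(B^1,\dots,B^N)$ for its filtration, continuous adapted processes $Z^i$, and jointly measurable weights $\alpha^{ij}$ that satisfy the inclusion for almost every $(s,\omega)$. No uniqueness is assumed. A curve $f\in\mathcal C([0,T];\pp_1(\R^{2d}))$ is a weak solution of \eqref{pde} if, for $\phi\in\mathcal C^\infty_c(\R^{2d})$ and $t\in[0,T]$,
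\begin{equation}\label{weak}
\int\phi\,f_t=\int\phi\,f_0+\int_0^t\!\!\int\big(v\cdot\nabla_x\phi+F[f_s]\cdot\nabla_v\phi+\sigma\RR^2\Delta_v\phi\big)f_s\,ds.
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\bf (H1)}--{\bf (H2)}. Let $f\in L^\infty(0,T;(L^1\cap L^\infty)(\R^{2d}))\cap\mathcal C([0,T];\pp_1(\R^{2d}))$ be a weak solution of \eqref{pde}. Suppose that $f_0$ is concentrated on $S$ and that $|x|^qf_0\in L^1$ for some $q>1$. Consider any solution of \eqref{particles} whose initial values $Z^1_0,\dots,Z^N_0$ are independent with law $f_0$. Then, for all $t\in[0,T]$,
\begin{equation}\label{rate}
\E\,\W(\mu^N_t,f_t)\le C\begin{cases}N^{-1/2}\log(1+N)+N^{-(q-1)/q}&\text{if $d=1$ and $q\ne2$},\\[1mm] N^{-1/(2d)}+N^{-(q-1)/q}&\text{if $d\ge2$.}\end{cases}
\end{equation}
The constant depends only on $f_0$, $q$, $T$ and the data $d,\sigma,V_m,\RR,K$ of the model.
\end{theorem}

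As in \cite[Theorem 2.3]{CS}, the solutions $f$ and $Z^i$ are given. Their existence is the subject of separate statements, \cite[Theorems 2.1 and 2.2]{CS}, which we neither use nor reprove. Throughout, $M$ denotes the essential supremum of $f$. By continuity in time, $\|f_t\|_{L^\infty}\le M$ for every $t\in[0,T]$.

\begin{remark}\label{rmk:rate}
The bound stated in \cite[Theorem 2.3]{CS} is $C\tau_{d,q}(N)$. It comes from applying Proposition \ref{prop:FG} with $n=d$ to measures on $\R^{2d}$. We compare it with \eqref{rate}.

(a) Let $d\ge2$. If $q\le2d/(2d-1)$, then \eqref{rate} implies that bound. If $q>2d/(2d-1)$, then $\tau_{d,q}(N)=o(N^{-1/(2d)})$ and that bound fails for every $f$. Indeed, let $\omega$ be the volume of the unit ball of $\R^{2d}$. Any $N$ balls of radius $r=(2M\omega N)^{-1/(2d)}$ carry at most half of the mass of $f_t$. Hence $\W(\mu,f_t)\ge r/2$ for every measure $\mu$ with at most $N$ atoms.

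(b) Let $d=1$. If $q<2$, then \eqref{rate} again implies that bound. If $q>2$, that bound is of order $N^{-1/2}$, and it fails at $t=0$ when $f_0$ is uniform on a square. In this case $\e_N(f_0)$ is of order $(\log N/N)^{1/2}$ by the Ajtai--Koml\'os--Tusn\'ady theorem \cite{AKT}.
\end{remark}

Our second result shows that the rate $\tau_{d,q}$ always holds for the position marginals $\rho^N_t$ and $\rho_t$ of $\mu^N_t$ and $f_t$.

\begin{theorem}\label{thm:traj}
In the setting of Theorem \ref{thm:main}, let $\bar Z^i$ solve \eqref{nl} with initial value $Z^i_0$ and Brownian motion $B^i$. Then, for all $t\in[0,T]$,
\[
\frac1N\sum_{i=1}^N\E|Z^i_t-\bar Z^i_t|\le\frac C{\sqrt N},\qquad\text{and}\qquad\E\,\W(\rho^N_t,\rho_t)\le C\tau_{d,q}(N)
\]
whenever $\tau_{d,q}$ is defined.
\end{theorem}

\section{A transport inequality for the alignment force}\label{sec:force}

In this section $g\in\pp_1(\R^{2d})$ is a density bounded by $M$ and concentrated on $S$. We introduce
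\[
\theta(z,z'):=\frac{\dist(x'-x,\Theta(v))}{2+C_0},\qquad h(z,z',r):=r+2V_m\mb_{\{\theta(z,z')\le r\}},
\]
and the constants $A:=(2+C_0)(1+C_0M|\B|)$ and $L:=1+2V_mA$. The function $\theta$ is continuous by {\bf (H2)}(iv). We begin with the rope argument, in a form that covers all admissible weights.

\begin{lemma}\label{lem:rope}
For $z,z'\in\R^{2d}$, $\bar z,\bar z'\in S$ and $\alpha\in\I(x'-x,v)$,
\begin{equation}\label{rope}
|\alpha(v'-v)-k(\bar z,\bar z')|\le h(\bar z,\bar z',|z-\bar z|)+h(\bar z,\bar z',|z'-\bar z'|).
\end{equation}
Moreover, for $z\in\R^{2d}$ and $r\ge0$,
\begin{equation}\label{tube}
g\{\theta(z,\cdot)\le r\}\le Ar\qquad\text{and}\qquad g\{\theta(\cdot,z)\le r\}\le Ar.
\end{equation}
Consequently, the $g$-integrals of $h(z,\cdot,r)$ and $h(\cdot,z,r)$ are at most $Lr$.
\end{lemma}

\begin{proof}
Put $\xi=x'-x$, $\bar\xi=\bar x'-\bar x$ and $\bar\alpha=\mb_{K(\bar v)}(\bar\xi)$. Suppose first that
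\begin{equation}\label{far}
|\xi-\bar\xi|+C_0|v-\bar v|<\dist(\bar\xi,\Theta(\bar v)).
\end{equation}
Then $\xi\notin K(\bar v)\,\Delta\,K(v)$ by {\bf (H2)}(iii), and the segment $[\bar\xi,\xi]$ misses $\pa K(\bar v)$ by {\bf (H2)}(i). Thus $\mb_{K(v)}(\xi)=\mb_{K(\bar v)}(\xi)=\bar\alpha$. Since \eqref{far} is an open condition on $(\xi,v)$, we get $\I(\xi,v)=\{\bar\alpha\}$, and so $\alpha=\bar\alpha$.

Now let $e=|z-\bar z|$ and $e'=|z'-\bar z'|$. The left side of \eqref{far} is at most $(2+C_0)\max(e,e')$. In all cases, therefore,
\[
|\alpha-\bar\alpha|\le\mb_{\{\theta(\bar z,\bar z')\le e\}}+\mb_{\{\theta(\bar z,\bar z')\le e'\}}.
\]
This gives \eqref{rope}, because $|\bar v'-\bar v|\le2V_m$ and
\[
\alpha(v'-v)-k(\bar z,\bar z')=\alpha\big((v'-\bar v')-(v-\bar v)\big)+(\alpha-\bar\alpha)(\bar v'-\bar v).
\]

If $(2+C_0)r\ge1$, then $Ar\ge1$ and \eqref{tube} is trivial. Otherwise, by {\bf (H2)}(ii), each section at fixed velocity of either set in \eqref{tube} has volume at most $C_0(2+C_0)r$. We multiply by $M$ and integrate over the velocities in $\B$.
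\end{proof}

The proof also shows that $k$ is continuous on the open set $\{\theta>0\}$, whose complement has Lebesgue-null sections. This settles the measurability of the expressions below. By dominated convergence, it also shows that the field $F$ of any density in $\pp_1$ is continuous.

\begin{proposition}\label{prop:key}
{\rm (i)} For $z\in\R^{2d}$ and $\bar z\in S$, we have $|F[g](z)-F[g](\bar z)|\le L|z-\bar z|$.

{\rm (ii)} Let $(Z,\bar Z)$ be a random pair with $\bar Z\sim g$, let $(Z',\bar Z')$ be an independent copy, and let $\alpha$ be a random variable with $\alpha\in\I(X'-X,V)$. Then
\[
\E|\alpha(V'-V)-k(\bar Z,\bar Z')|\le2L\,\E|Z-\bar Z|.
\]

{\rm (iii)} Let $z_1,\dots,z_N\in\R^{2d}$ and $\alpha_{ij}\in\I(x_j-x_i,v_i)$ be arbitrary. With $b_i=\frac1N\sum_j\alpha_{ij}(v_j-v_i)$ and $\mu=\frac1N\sum_i\delta_{z_i}$,
\[
\frac1N\sum_{i=1}^N|b_i-F[g](z_i)|\le3L\,\W(\mu,g).
\]
\end{proposition}

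\begin{proof}
(i) Take $z'=\bar z'$ and $\alpha=\mb_{K(v)}(x'-x)$ in \eqref{rope}, and integrate against $g(d\bar z')$.

(ii) Apply \eqref{rope}. Given $(Z,\bar Z)$, the variable $\bar Z'$ has law $g$, so $\E\,h(\bar Z,\bar Z',|Z-\bar Z|)\le L\,\E|Z-\bar Z|$. The second term is bounded in the same way, by conditioning on $(Z',\bar Z')$.

(iii) Fix an optimal plan between $\mu$ and $g$. Draw $I$ uniformly from $\{1,\dots,N\}$, and then draw $\bar Z$ from the plan conditioned on its first coordinate being $z_I$. Thus $\bar Z\sim g$ and $\E|z_I-\bar Z|=\W(\mu,g)$. If $(J,\bar Z')$ is an independent copy of $(I,\bar Z)$, then
\[
b_I-F[g](\bar Z)=\E\big[\alpha_{IJ}(v_J-v_I)-k(\bar Z,\bar Z')\,\big|\,I,\bar Z\big].
\]
By (ii) and (i),
\[
\E|b_I-F[g](z_I)|\le\E|b_I-F[g](\bar Z)|+\E|F[g](\bar Z)-F[g](z_I)|\le(2L+L)\,\W(\mu,g).\qedhere
\]
\end{proof}

\section{Nonlinear stochastic integral system}\label{sec:nl}

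We recall the superposition principle of Figalli \cite{Fig}, in the form given by Trevisan \cite[Theorem 2.5]{Tre}. Let $\beta_t(z)$ and $a(z)$ be Borel coefficients, and let $(g_t)_{t\in[0,T]}$ be a narrowly continuous curve of probability measures that solves, in the sense of distributions, the Fokker--Planck equation of $dZ_t=\beta_t(Z_t)\,dt+a(Z_t)\,dB_t$. If $\int_0^T\!\int(|\beta_t|+|a|^2)\,dg_t\,dt<\infty$, then this stochastic equation has a weak solution with time marginals $g_t$.

\begin{lemma}\label{lem:nl}
Let $f$ be as in Theorem \ref{thm:main}. Then every $f_t$ is concentrated on $S$. Given a Brownian motion $B$ and an independent variable $\bar Z_0\sim f_0$, equation \eqref{nl} has a unique strong solution, which is a fixed measurable function of $(\bar Z_0,B)$.
\end{lemma}

\begin{proof}
$\diamond$ {\bf Step A (Velocity support).-} Choose a smooth, convex, Lipschitz function $\psi\ge0$ on $\R^d$ whose zero set is $\overline\B$; a radial one will do. We use $\phi_n(z)=\psi(v)\zeta(z/n)$ in \eqref{weak}, where $\zeta\in\mathcal C_c^\infty(\R^{2d})$ equals $1$ near the origin. The diffusion term vanishes, since $\RR$ is supported in $\B$. The gradients of $\phi_n$ are uniformly bounded, and $|F[f_s](z)|\le|v|+\int|v'|f_s(dz')$, so we may let $n\to\infty$ by dominated convergence. Convexity gives $\nabla\psi(v)\cdot(v'-v)\le\psi(v')-\psi(v)\le\psi(v')$, and hence $\nabla\psi(v)\cdot k(z,z')\le\psi(v')$. Therefore
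\[
\int\psi\,f_t=\int_0^t\!\!\iint\nabla\psi(v)\cdot k(z,z')\,f_s(dz')f_s(dz)\,ds\le\int_0^t\!\!\int\psi\,f_s\,ds.
\]
Gronwall's lemma yields $\int\psi\,f_t=0$.

$\diamond$ {\bf Step B (The process).-} Let $\Pi$ be the projection onto the convex set $S$. By Proposition \ref{prop:key}(i), the field $G_t:=F[f_t]\circ\Pi$ is bounded and $L$-Lipschitz. The stochastic equation in \eqref{nl}, with $G_t$ in place of $F[f_t]$, thus has a unique strong solution and enjoys uniqueness in law. Since $G_t=F[f_t]$ on $S$, the curve $f$ solves its Fokker--Planck equation. The superposition principle gives $\mathcal L(\bar Z_t)=f_t$. Any process with these marginals stays in $S$, where the two equations coincide.
\end{proof}

We also need the usual estimate for two processes driven by the same noise.

\begin{lemma}\label{lem:ito}
Suppose that $dX_t=V_t\,dt$ and $dV_t=b_t\,dt+\sqrt{2\sigma}\,\RR(V_t)\,dB_t$, and that $\bar Z$ satisfies the same equations with $\bar b$ in place of $b$ and with $\bar Z_0=Z_0$. Then, with $c:=1+\sigma d\|\nabla\RR\|_{L^\infty}^2$,
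\[
\E|Z_t-\bar Z_t|\le\int_0^t\E\big[c|Z_s-\bar Z_s|+|b_s-\bar b_s|\big]\,ds.
\]
\end{lemma}

\begin{proof}
For $\gamma>0$, the function $\varphi(z)=(\gamma^2+|z|^2)^{1/2}$ satisfies $\varphi(z)\ge|z|$, $|\nabla\varphi|\le1$ and $\Delta_v\varphi\le d/\varphi$. Apply It\^o's formula to $\varphi(Z_t-\bar Z_t)$. The first order terms are at most $|V_s-\bar V_s|+|b_s-\bar b_s|$, and the second order term is
\[
\sigma\big(\RR(V_s)-\RR(\bar V_s)\big)^2\Delta_v\varphi(Z_s-\bar Z_s)\le(c-1)|V_s-\bar V_s|.
\]
The stochastic integral has a bounded integrand, so its mean is zero. Take expectations and let $\gamma\to0$.
\end{proof}

\section{Propagation of chaos: Proof of Theorem \ref{thm:main}}\label{sec:chaos}

$\diamond$ {\bf Step A (Coupling).-} Let $\bar Z^i$ be given by Lemma \ref{lem:nl} with data $(Z^i_0,B^i)$. These pairs are independent and identically distributed, so $\bar Z^1_t,\dots,\bar Z^N_t$ are independent with law $f_t$. Set
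\[
D(t):=\frac1N\sum_{i=1}^N\E|Z^i_t-\bar Z^i_t|.
\]
This function is bounded on $[0,T]$ for each $N$. Indeed, $\RR$ is bounded and $|b^i_s|\le2\max_j|V^j_s|$, so $\sup_{t\le T}\max_j|V^j_t|$ is integrable by a pathwise use of Gronwall's lemma. The triangle inequality through $\frac1N\sum_i\delta_{\bar Z^i_t}$ gives
\begin{equation}\label{triangle}
\E\,\W(\mu^N_t,f_t)\le D(t)+\e_N(f_t).
\end{equation}
By Proposition \ref{prop:key}(iii) and (i), for almost every $(s,\omega)$,
\[
\frac1N\sum_{i=1}^N|b^i_s-F[f_s](\bar Z^i_s)|\le3L\,\W(\mu^N_s,f_s)+\frac LN\sum_{i=1}^N|Z^i_s-\bar Z^i_s|.
\]
We insert this in Lemma \ref{lem:ito} and use \eqref{triangle} to find
\[
D(t)\le(c+4L)\int_0^tD(s)\,ds+3L\int_0^t\e_N(f_s)\,ds.
\]
Gronwall's lemma and \eqref{triangle} now give
\begin{equation}\label{main}
\E\,\W(\mu^N_t,f_t)\le\e_N(f_t)+3Le^{(c+4L)t}\int_0^t\e_N(f_s)\,ds.
\end{equation}

$\diamond$ {\bf Step B (Rate).-} Since $|\bar Z^1_t|\le|X^1_0|+(1+T)V_m$, the moments of order $q$ of $f_t$ are bounded on $[0,T]$. Proposition \ref{prop:FG} with $n=2d$ turns \eqref{main} into \eqref{rate}. For the single value $q=2d/(2d-1)$, $d\ge2$, which that proposition omits, we use Lemma \ref{lem:border} instead.

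$\diamond$ {\bf Step C (The constant).-} So far $C$ also depends on $M$. It remains to observe that $f$, and hence $M$, is determined by $f_0$ and $T$. Let $\tilde f$ be another solution in the same class with $\tilde f_0=f_0$. Let $\tilde Z$ and $\bar Z$ be the processes of Lemma \ref{lem:nl} for $\tilde f$ and $f$, with the same data. Proposition \ref{prop:key}(ii), with $\alpha$ the indicator function itself, gives
\[
\E\big|F[\tilde f_s](\tilde Z_s)-F[f_s](\bar Z_s)\big|\le2L\,\E|\tilde Z_s-\bar Z_s|.
\]
By Lemma \ref{lem:ito} and Gronwall's lemma, $\tilde Z=\bar Z$, and so $\tilde f=f$. \qed

\section{Distance between trajectories: Proof of Theorem \ref{thm:traj}}\label{sec:traj}

The rate $N^{-1/2}$ does call for an estimate that is uniform in the width of the neighborhood of $\Theta(v)$. A one-sided estimate that loses a factor $2$ is enough. It follows from a variance bound and the dyadic peeling familiar from empirical process theory.

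\begin{lemma}\label{lem:count}
Let $\xi_1,\dots,\xi_m\ge0$, $m\le N$, be independent, with $\mathbb P(\xi_j\le r)\le Ar$ for all $r\ge0$. Then $H(r):=\frac1N\#\{j:\xi_j\le r\}$ satisfies
\[
\E\sup_{r\ge0}\big(H(r)-2Ar\big)\le\frac4{\sqrt N}.
\]
\end{lemma}

\begin{proof}
By scaling, assume $A=1$. Then $\E H(r)\le r$ and $\operatorname{Var}H(r)\le r/N$. Hence
\[
\Sigma:=\sum_{l\ge0}|H(2^{-l})-\E H(2^{-l})|\qquad\text{satisfies}\qquad\E\Sigma\le\sum_{l\ge0}\frac{2^{-l/2}}{\sqrt N}\le\frac4{\sqrt N}.
\]
For $0<r\le1$, choose $l$ with $r\le2^{-l}<2r$ to get $H(r)\le H(2^{-l})\le2r+\Sigma$. The bound $H(r)\le2r+\Sigma$ is trivial for $r>1$, and extends to $r=0$ by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traj}]
We fix a time, omit it from the notation, and put $e_i=|Z^i-\bar Z^i|$. Apply \eqref{rope} to each pair $i\ne j$, and exchange $i$ and $j$ in its second term. As the diagonal terms vanish, we obtain
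\begin{align*}
\sum_i|b^i-F[f](\bar Z^i)|&\le\sum_i\Big|\frac1N\sum_j\big(k(\bar Z^i,\bar Z^j)-F[f](\bar Z^i)\big)\Big|\\
&\quad+\sum_i\frac1N\sum_{j\ne i}h(\bar Z^i,\bar Z^j,e_i)+\sum_i\frac1N\sum_{j\ne i}h(\bar Z^j,\bar Z^i,e_i).
\end{align*}
Fix $i$ and condition on $\bar Z^i$. In the first sum, the terms with $j\ne i$ are independent and centered, with second moments at most $4V_m^2$. The term $j=i$ has norm at most $2V_m$. So the $i$-th summand has mean at most $4V_m/\sqrt N$.

By \eqref{tube}, Lemma \ref{lem:count} applies conditionally to $(\theta(\bar Z^i,\bar Z^j))_{j\ne i}$ and to $(\theta(\bar Z^j,\bar Z^i))_{j\ne i}$. The supremum in that lemma allows the random choice $r=e_i$. Thus the $i$-th summand of each of the last two sums has mean at most $2L\,\E e_i+8V_m/\sqrt N$. Lemma \ref{lem:ito} then gives
\[
D(t)\le(c+4L)\int_0^tD(s)\,ds+\frac{20V_mt}{\sqrt N},
\]
and the first claim follows from Gronwall's lemma. For the second, we use $\E\,\W(\rho^N_t,\rho_t)\le D(t)+\e_N(\rho_t)$ and Proposition \ref{prop:FG} with $n=d$.
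\end{proof}

\appendix

\section{The borderline moment}\label{app}

Because the velocities are bounded, the value of $q$ omitted in Proposition \ref{prop:FG} for $n=2d\ge4$ causes no loss. We use a partition argument of the type found in \cite{FG}.

\begin{lemma}\label{lem:border}
Let $d\ge2$ and $q=2d/(2d-1)$. If $g$ is a probability measure concentrated on $S$, then $\e_N(g)\le CN^{-1/(2d)}$, where $C$ depends only on $d$, $V_m$ and an upper bound for $\int|x|^qg(dz)$.
\end{lemma}

\begin{proof}
Split $S$ into the cells $Q_a=(a+[0,1)^d)\times\overline\B$, $a\in\mathbb Z^d$, and discard those with $p_a:=g(Q_a)=0$. Let $g_a$ be $g$ conditioned on $Q_a$. Let $\nu$ be the empirical measure of $N$ independent samples of $g$, let $N_a$ be the number of samples in $Q_a$, and set $\hat g=\sum_a(N_a/N)g_a$.

Given the cell of each sample, the samples in $Q_a$ are independent with law $g_a$. After a translation, Proposition \ref{prop:FG} with second moments gives $\e_m(g_a)\le Cm^{-1/(2d)}$ for all $m\ge1$, uniformly in $a$. We transport cell by cell and use $1-1/(2d)=1/q$ and Jensen's inequality:
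\[
\E\,\W(\nu,\hat g)\le\frac CN\sum_a\E N_a^{1/q}\le CN^{-1/(2d)}\sum_ap_a^{1/q}.
\]
By H\"older's inequality,
\[
\sum_ap_a^{1/q}\le\Big(\sum_ap_a(1+|a|)^q\Big)^{1/q}\Big(\sum_{a\in\mathbb Z^d}(1+|a|)^{-2d}\Big)^{1/(2d)}\le C.
\]
Finally, $\W(g_a,g_{a'})\le C|a-a'|$ for all $a,a'$. Proposition \ref{prop:FG} with $n=d$ applies, since $q<d/(d-1)\le2$, and yields
\[
\E\,\W(\hat g,g)\le C\,\e_N\Big(\sum_ap_a\delta_a\Big)\le C\tau_{d,q}(N)\le CN^{-1/(2d)}.\qedhere
\]
\end{proof}

\end{document}
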